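\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Corint}[Thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathfrak{s}}
\title[Simple amenable groups of arbitrary rank]{Finitely generated simple amenable groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~20E32, Secondary~20F05, 37B05, 43A07}
\keywords{Simple groups; amenable groups; number of generators; topological full groups.}
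\begin{document}
\begin{abstract}
We study the minimal number of generators of simple amenable groups.
It is shown that for every integer $d\geq 2$, there are continuously many simple amenable groups
which can be generated by $d$ elements but not by fewer.
In particular, a finitely generated simple amenable group need not be $2$-generated.
For all sufficiently large $d$, we also obtain torsion groups with these properties.
The groups are limits of abelian extensions of alternating full groups of minimal Cantor systems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
This paper is concerned with the number of generators of simple amenable groups.
The least cardinality of a generating set of a group $G$ is called its \emph{rank} and is denoted by $d(G)$.
It follows from the classification that every finite simple group has rank at most two \cite{Ste}, \cite{AG}.
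Wiegold asked for a finitely generated infinite simple group which needs more than two generators \cite[Problem 6.44]{Kou}.
The first example is due to Guba \cite{Gub}, who constructed a finitely generated simple group
all of whose $2$-generated subgroups are free.
Later Osin and Thom \cite{OT} obtained simple groups of arbitrarily large rank,
by showing that the first $\ell^2$-Betti number of a finitely generated simple group can be arbitrarily large.

Amenable groups share many properties with finite groups, and simple ones are hard to find.
The first finitely generated infinite examples were obtained by Juschenko and Monod \cite{JM}.
They proved that the topological full group of a minimal subshift is amenable,
and Matui \cite{Mat} had shown that its commutator subgroup is simple and finitely generated.
Since then, Nekrashevych \cite{Nek1} has found torsion examples of intermediate growth,
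Kionke and Schesler \cite{KS} have given $2$-generated examples,
and a finitely presented example has been announced in \cite{OAI}.

Our purpose is to settle the amenable case of Wiegold's problem.
It consists of two questions.
Is there a finitely generated simple amenable group which is not $2$-generated?
If there is, which integers occur as the rank of such a group?
To our knowledge, no example of rank greater than two was known.

Neither of the two methods above is available here.
An amenable group has no non-abelian free subgroup,
and the $\ell^2$-Betti numbers of an infinite amenable group vanish \cite{CG}.
Moreover, the measurable analogue of the first question has a negative answer.
By a theorem of Le Ma\^itre \cite{LM}, the topological rank of the full group of an ergodic
probability measure preserving equivalence relation is the integer part of its cost plus one.
For an amenable equivalence relation this number is two.

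We show that, nevertheless, every integer $d\geq 2$ occurs.
We start from a simple amenable group $A$ acting on the Cantor set, and adjoin involutions with many fixed points.
These fixed points are loops in the Schreier graph of an orbit.
By recording the parity of the number of times a path runs through each loop,
we obtain an extension of $A$ by an abelian group.
It is amenable and has large rank, but it is not simple.
The main step is to replace a very sparse set of loops by edges between distant vertices with isomorphic neighborhoods.
This does not change a prescribed ball of the extension,
while every non-trivial element of the ball becomes a normal generator.
Almost all loops survive, so the rank stays large and the step can be repeated.
The desired group is the limit.

Several ingredients have predecessors.
Passing to limits of groups which agree on larger and larger balls goes back to Grigorchuk \cite{Gri}; see also \cite{Cha}.
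Involutions which fix a point but act non-trivially arbitrarily near it are the basic tool of \cite{Nek1}.
Our lower bound for the rank is a count of the kind found in Schreier's index formula and in the theory of cost.
Its prototype is the linear growth of rank along a chain of subgroups of the lamplighter group, noted in \cite{AJN}.

\subsection{Main results}
The following theorem answers both questions.
\begin{Thmint}[Theorem \ref{Thm:all}]
For every integer $d\geq 2$, there are continuously many mutually non-isomorphic
infinite simple amenable groups of rank exactly $d$.
\end{Thmint}
It is derived from a general embedding theorem.
The alternating full group is recalled in Section \ref{ss:full}.
\begin{Thmint}[Theorem \ref{Thm:main}]
Let $A$ be the alternating full group of a minimal action of a countable group on the Cantor set.
Assume that $A$ is finitely generated and amenable.
Then for every integer $d\geq d(A)$, the group $A$ embeds into a simple amenable group of rank $d$.
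If $A$ is a torsion group, then the larger group can be chosen to be a torsion group.
\end{Thmint}
Applying this to the groups of \cite{Nek1}, we obtain the next result.
\begin{Corint}[Corollary \ref{Cor:tor}]
Every sufficiently large integer is the rank of an infinite simple amenable torsion group.
\end{Corint}

\section{Preliminaries}
Here we recall the definitions and the results that we use.
The three theorems in Section \ref{ss:full} are the only non-elementary ones.

\subsection{Amenability}
A group $G$ generated by a finite set $S$ is amenable if and only if
for every $\varepsilon>0$ there is a nonempty finite set $\Phi\subset G$ with
$|s\Phi\setminus\Phi|\leq\varepsilon|\Phi|$ for all $s\in S$.
Amenability passes to subgroups, quotients and extensions,
and groups of subexponential growth are amenable.
When a countable amenable group $G$ acts on a nonempty set $O$, there are nonempty finite sets $\Phi_n\subset O$ with
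$|g\Phi_n\setminus\Phi_n|/|\Phi_n|\rightarrow 0$ for all $g\in G$.
We call $(\Phi_n)_n$ a F\o lner sequence in $O$.

\subsection{Topological full groups}\label{ss:full}
Let a countable group $H$ act minimally on the Cantor set $X$.
Note that all orbits are infinite.
\begin{Def}
The \emph{topological full group} $F$ of the action consists of the homeomorphisms of $X$
which coincide with an element of $H$ near each point.

Let $U\subset X$ be a nonempty clopen set, and let $h_1,\ldots,h_n\in F$ be such that
the sets $h_1U,\ldots,h_nU$ are mutually disjoint.
Then $\Sym(n)$ embeds into $F$: a permutation $\pi$ acts by $h_{\pi(j)}h_j^{-1}$ on $h_jU$, and trivially outside these sets.
The \emph{alternating full group} $A$ is the subgroup of $F$ generated by all copies of $\Alt(n)$, $n\geq 3$, obtained in this way.
\end{Def}
The subgroup $A$ is normal in $F$.
By cutting $U$ into pieces, we see that $A$ is generated by the $3$-cycles for which $h_1=e$ and $h_2,h_3\in H$.
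Any two distinct points of an $H$-orbit are connected by such a $3$-cycle.
Hence $A$, $F$ and $H$ have the same orbits.

\begin{Thm}[{Nekrashevych \cite[Theorem 1.1]{Nek2}}]\label{Thm:simple}
The alternating full group of a minimal action on the Cantor set is simple.
\end{Thm}
Since $A$ contains $\Alt(n)$ for all $n$, it is infinite and perfect.

\begin{Thm}[Juschenko--Monod \cite{JM}]\label{Thm:JM}
The topological full group of a minimal homeomorphism of the Cantor set is amenable.
\end{Thm}

\begin{Thm}[Nekrashevych \cite{Nek1}]\label{Thm:Nek}
There is a minimal action of a finitely generated group on the Cantor set
whose alternating full group is a finitely generated torsion group of subexponential growth.
\end{Thm}

\subsection{Regular points and invariant measures}
A point $x\in X$ is said to be \emph{regular} if every $h\in H$ which fixes $x$ is the identity near $x$.
The same then holds for every element of $F$.
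The points which are not regular form the union, over $h\in H$, of the boundaries of the fixed point sets.
This set is meager and invariant, so there is an orbit consisting of regular points.

Assume now that $A$ is amenable.
Then the set $\mathcal{M}$ of $A$-invariant Borel probability measures on $X$ is nonempty.
For a clopen set $V\subset X$, we put
\[m(V):=\inf_{\mu\in\mathcal{M}}\mu(V).\]
\begin{Lem}\label{Lem:meas}
We have $m(V)>0$ for every nonempty clopen set $V$.
For any $\varepsilon>0$, every finite subset of $X$ has a neighborhood of measure at most $\varepsilon$ for all $\mu\in\mathcal{M}$.
\end{Lem}
\begin{proof}
By minimality, finitely many $A$-translates of $V$ cover $X$.
This gives the first claim.
Since the $A$-orbits are infinite, for each $n$ every point has a clopen neighborhood with $n$ mutually disjoint $A$-translates.
This gives the second.
\end{proof}

\subsection*{Notation}
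The following data are fixed in Sections \ref{sec:elem} and \ref{sec:lim}.
\begin{itemize}
\item A minimal action of a countable group $H$ on the Cantor set $X$,
with topological full group $F$ and alternating full group $A$.
We assume that $A$ is finitely generated and amenable.
\item A finite symmetric generating set $S$ of $A$.
\item An orbit $O\subset X$ consisting of regular points.
It is dense, so $F$ acts faithfully on it.
\item Mutually disjoint nonempty clopen sets $E=E_1,E_2,\ldots,E_5$ of the form $E_j=h_jE$, $h_j\in H$, $h_1=e$.
We identify $\Alt(5)$ with the corresponding subgroup of $A$.
\item A positive integer $\kappa$, and the free product
\[P:=A\ast\langle s_1\rangle\ast\cdots\ast\langle s_\kappa\rangle,\qquad s_i^2=e.\]
We write $|w|$ for the length of $w\in P$ with respect to $\Sigma:=S\cup\{s_1,\ldots,s_\kappa\}$.
\item The elements $t_i:=s_i\,(1\,2\,3)\,s_i$ and the subgroups
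$P_j:=\langle A,t_1,\ldots,t_j\rangle$ of $P$, for $1\leq i\leq\kappa$ and $0\leq j\leq\kappa$.
\end{itemize}

\section{Elementary construction}\label{sec:elem}
In this section we construct amenable groups of large rank which are simple modulo an abelian normal subgroup.

Let $B$ be the vector space over $\mathbb{Z}/2\mathbb{Z}$ with basis
$\{\delta_{x,i}:x\in O,\ 1\leq i\leq\kappa\}$.
Let $W$ be the group of all permutations $g$ of $O\times B$ of the form
\[g(x,\xi)=(\bar g x,\ \xi+\eta_g(x)),\]
where $\bar g\in F$ and $\eta_g\colon O\rightarrow B$ is an arbitrary map.
For $g,h\in W$ we have
\begin{equation}\label{eq:coc}
\eta_{gh}(x)=\eta_h(x)+\eta_g(\bar h x).
\end{equation}
The map $g\mapsto\bar g$ is a homomorphism onto $F$, and its kernel is an abelian group of exponent two.
We regard $F$ as the subgroup of $W$ defined by $\eta_g=0$.

\begin{Def}
A \emph{loop system} is a tuple $\fs=(\sigma_1,\ldots,\sigma_\kappa;L)$ with the following properties.
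\begin{itemize}
\item The set $L$ is a clopen subset of $E$.
\item Each $\sigma_i$ is an element of $F$ with $\sigma_i^2=\id$.
\item Each $\sigma_i$ is the identity on $L$ and on $X\setminus E$.
\end{itemize}
We associate with $\fs$ the homomorphism $\rho=\rho_\fs\colon P\rightarrow W$ which is the inclusion on $A$ and satisfies
\[\rho(s_i)(x,\xi):=(\sigma_ix,\ \xi+1_L(x)\delta_{x,i}).\]
The composite of $\rho$ with $W\rightarrow F$ is denoted by $\bar\rho$.
\end{Def}
Since $\sigma_i$ fixes $L$ pointwise, $\rho(s_i)$ is an involution, and so $\rho$ is well defined.
The tuple $(\id,\ldots,\id;E)$ is an example of a loop system.

\begin{Lem}\label{Lem:str}
Let $\fs$ be a loop system, let $0\leq j\leq\kappa$, and set $G:=\rho(P_j)$.
\begin{enumerate}[\upshape (i)]
\item We have $\bar\rho(P_j)=A$. The group $G$ is amenable, and it is a torsion group if $A$ is.
\item If $w\in P_j$ and $\bar\rho(w)\neq\id$, then the normal closure of $\rho(w)$ in $G$ is $G$.
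\end{enumerate}
\end{Lem}
\begin{proof}
Since $A$ is normal in $F$, it contains $\bar\rho(t_i)=\sigma_i(1\,2\,3)\sigma_i$.
Hence $\bar\rho(P_j)=A$, and $G$ is an extension of $A$ by an abelian group $V$ of exponent two.
This proves (i).

The permutation $\rho(s_i)$ is the identity outside $E\times B$,
while $(2\,3\,4)$ and $(3\,4\,5)$ are the identity on $E\times B$.
So $\rho(s_i)$ commutes with these two elements, and for $i\leq j$ we get
\[\rho(s_i)\Alt(5)\rho(s_i)=\langle\rho(t_i),(2\,3\,4),(3\,4\,5)\rangle\subset G.\]
Thus $G$ is generated by perfect subgroups, and is itself perfect.
Let $M$ be the normal closure of $\rho(w)$.
By Theorem \ref{Thm:simple}, $M$ maps onto $A$, so $G=MV$.
Then $G/M$ is both abelian and perfect.
This proves (ii).
\end{proof}

\begin{Lem}\label{Lem:rank}
For every loop system $\fs=(\sigma_1,\ldots,\sigma_\kappa;L)$, we have
\[d(\rho(P_\kappa))\geq\kappa\, m(L).\]
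\end{Lem}
\begin{proof}
Let $g_1,\ldots,g_k$ generate $\rho(P_\kappa)$.
Take $C\in\mathbb{N}$ such that each $\rho(t_i)$ is a word of length at most $C$ in $g_1^{\pm1},\ldots,g_k^{\pm1}$.
Let $D\subset A$ be the finite set of all words of length at most $C$ in $\bar g_1^{\pm1},\ldots,\bar g_k^{\pm1}$.

Let $z\in L\cap O$.
The element $\rho(s_i)$ sends $(z,0)$ to $(z,\delta_{z,i})$.
Then $(1\,2\,3)$ moves this point into $E_2\times B$, where $\rho(s_i)$ is the identity.
Therefore
\[\eta_{\rho(t_i)}(z)=\delta_{z,i}.\]
On the other hand, \eqref{eq:coc} gives $\eta_{g^{-1}}(x)=\eta_g(\bar g^{-1}x)$.
Applying \eqref{eq:coc} repeatedly, we see that $\eta_{\rho(t_i)}(z)$ is a sum of vectors
$\eta_{g_l}(x)$ with $1\leq l\leq k$ and $x\in Dz$.

Hence for any finite set $\Phi\subset O$, the $k|D\Phi|$ vectors $\eta_{g_l}(x)$, $x\in D\Phi$,
span a space which contains $\delta_{z,i}$ for all $z\in\Phi\cap L$ and all $i$.
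Comparing dimensions, we obtain
\[\kappa\,|\Phi\cap L|\leq k\,|D\Phi|.\]
Now let $(\Phi_n)_n$ be a F\o lner sequence in $O$ for the action of $A$.
Then $|D\Phi_n|/|\Phi_n|\rightarrow 1$.
After passing to a subsequence, the uniform probability measures on $\Phi_n$ converge to some $\mu\in\mathcal{M}$.
Since $L$ is clopen, we conclude $\kappa\mu(L)\leq k$.
\end{proof}

\section{Simple groups obtained as limits}\label{sec:lim}
The kernel of $W\rightarrow F$ is the only obstruction to simplicity in Lemma \ref{Lem:str}.
The next proposition removes any prescribed finite set of non-trivial elements from this kernel,
at an arbitrarily small loss in the estimate of Lemma \ref{Lem:rank}.

\begin{Prop}\label{Prop:app}
Let $\fs=(\sigma_1,\ldots,\sigma_\kappa;L)$ be a loop system, let $R\in\mathbb{N}$, and let $\varepsilon>0$.
Then there is a loop system $\fs'=(\sigma'_1,\ldots,\sigma'_\kappa;L')$ with $m(L')\geq m(L)-\varepsilon$
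such that $\rho:=\rho_\fs$ and $\rho':=\rho_{\fs'}$ satisfy the following for all $w\in P$ with $|w|\leq R$.
\begin{enumerate}[\upshape (a)]
\item If $\rho(w)=\id$, then $\rho'(w)=\id$.
\item If $\rho(w)\neq\id$, then $\bar\rho'(w)\neq\id$.
\end{enumerate}
\end{Prop}
\begin{proof}
We write $w.x$ for $\bar\rho(w)x$.
The distance between $x,y\in X$ is the least $|w|$ with $w.x=y$, and is infinite if there is no such $w$.
Let $N(x)$ be the finite set of points at distance at most $R$ from $x$.

We say that $x$ and $y$ have the same \emph{type} if
\[v.x=w.x\iff v.y=w.y\qquad\text{for all }v,w\in P\text{ with }|v|,|w|\leq R+1.\]
There are finitely many types.
If $x$ and $y$ have the same type, then $w.x\mapsto w.y$, $|w|\leq R$, defines a bijection
$\theta_{x,y}\colon N(x)\rightarrow N(y)$, and
\begin{equation}\label{eq:theta}
\theta_{x,y}(g.z)=g.\theta_{x,y}(z)\qquad\text{whenever }g\in\Sigma\text{ and }z,\ g.z\in N(x).
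\end{equation}
All points sufficiently close to a regular point have the same type as that point.

\medskip
\emph{Construction of $\fs'$.}
Let $\mathcal{T}$ be the set of types of points of $L\cap O$.
Since $L$ is open and $O$ is dense, each $\tau\in\mathcal{T}$ is the type of infinitely many points of $L\cap O$.
So we can choose, for $\tau\in\mathcal{T}$ and $1\leq i\leq\kappa$,
points $u_{\tau,i},u'_{\tau,i}\in L\cap O$ of type $\tau$,
in such a way that all the chosen points are at mutual distance greater than $2R$.
Take $h_{\tau,i}\in H$ with $h_{\tau,i}u_{\tau,i}=u'_{\tau,i}$.
For clopen neighborhoods $U_{\tau,i}$ of $u_{\tau,i}$, set
\[U'_{\tau,i}:=h_{\tau,i}U_{\tau,i},\qquad
Z:=\bigcup_{\tau,i}\,(U_{\tau,i}\cup U'_{\tau,i}),\qquad
Z^+:=\bigcup_{|w|\leq R}w.Z.\]
If the neighborhoods are small enough, the following conditions hold.
\begin{enumerate}[\upshape (1)]
\item The sets $U_{\tau,i}$ and $U'_{\tau,i}$ are contained in $L$ and consist of points of type $\tau$.
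All these sets are mutually disjoint.
\item Any two distinct points of $Z$ are at distance greater than $2R$.
\item We have $\mu(Z^+)\leq\varepsilon$ for all $\mu\in\mathcal{M}$.
\end{enumerate}
Indeed, (1) is clear and (3) follows from Lemma \ref{Lem:meas}.
For (2), let $p,q$ be chosen points and let $|w|\leq 2R$.
If $w.p\neq q$, then $w$ moves a small neighborhood of $p$ off a small neighborhood of $q$.
If $w.p=q$, then $p=q$, and by regularity $w$ acts as the identity near $p$.

Let $\pi_i\in F$ be the involution which is $h_{\tau,i}$ on $U_{\tau,i}$ and $h_{\tau,i}^{-1}$ on $U'_{\tau,i}$
for every $\tau\in\mathcal{T}$, and is the identity elsewhere.
Put
\[\sigma'_i:=\sigma_i\pi_i,\qquad L':=L\setminus Z^+.\]
Since $Z\subset L$, the elements $\sigma_i$ and $\pi_i$ commute.
Hence $\fs':=(\sigma'_1,\ldots,\sigma'_\kappa;L')$ is a loop system.
By (3), it satisfies $m(L')\geq m(L)-\varepsilon$.

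\medskip
\emph{Comparison of paths.}
Write $w=g_\ell\cdots g_1$ with $g_n\in\Sigma$ and $\ell\leq R$, and let $x\in O$.
The path of $w$ from $x$ is the sequence $x_0:=x$, $x_n:=g_n.x_{n-1}$.
By \eqref{eq:coc}, we have $\rho(w)(x,0)=(x_\ell,\eta)$, where $\eta$ is described as follows.
For $z\in L\cap O$, the coefficient of $\delta_{z,i}$ is the parity of
the number of indices $n$ with $g_n=s_i$ and $x_{n-1}=z$.
All other coefficients are zero.
Define $x'_n$ and $\eta'$ in the same way for $\fs'$.
We distinguish two cases.

\emph{Case 1: the path $(x_n)_n$ does not meet $Z$.}
Since $\sigma_i'=\sigma_i$ outside $Z$, we have $x'_n=x_n$ for all $n$.
The vector $\eta'$ is obtained from $\eta$ by deleting the terms $\delta_{z,i}$ with $z\notin L'$.

\emph{Case 2: the path passes through a point $u\in Z$.}
Let $i$ be the index with $\pi_iu\neq u$, and put $u':=\pi_iu$ and $\theta:=\theta_{u,u'}$.
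The whole path lies in $N(u)$.
By (2), the sets $N(u)$ and $N(u')$ are disjoint, and they meet $Z$ only in $u$ and $u'$ respectively.
Let $e_n\in\{0,1\}$ be the parity of the number of indices $p\leq n$ with $g_p=s_i$ and $x_{p-1}=u$.
We claim that
\begin{equation}\label{eq:path}
x'_n=\begin{cases}x_n&\text{if }e_n=0,\\ \theta(x_n)&\text{if }e_n=1.\end{cases}
\end{equation}
This is clear for $n=0$.
Assume it holds for $n-1$.
If $g_n=s_i$ and $x_{n-1}=u$, then $x_n=u$ and $e_n\neq e_{n-1}$.
Since $\sigma'_i$ exchanges $u$ and $u'=\theta(u)$, the claim holds for $n$.
In every other case we have $e_n=e_{n-1}$.
Moreover $\bar\rho'(g_n)$ and $\bar\rho(g_n)$ agree at $x'_{n-1}$,
because the only generator on which they disagree somewhere in $N(u)\cup N(u')$ is $s_i$, and it does so only at $u$ and $u'$.
So the claim for $n$ follows from \eqref{eq:theta}.

By \eqref{eq:path}, the path $(x'_n)_n$ stays in $Z^+$, which is disjoint from $L'$.
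Hence $\eta'=0$.
Note also that, since $u\in L$, the number $e_\ell$ is the coefficient of $\delta_{u,i}$ in $\eta$.

\medskip
\emph{Proof of {\upshape(a)}.}
Suppose $\rho(w)=\id$.
Then $x_\ell=x$ and $\eta=0$ for every $x\in O$.
In both cases above, we obtain $x'_\ell=x$ and $\eta'=0$.
Thus $\rho'(w)=\id$.

\medskip
\emph{Proof of {\upshape(b)}.}
Suppose $\rho(w)\neq\id$.
Assume first that $x_\ell\neq x$ for some $x\in O$.
In Case 1, we have $x'_\ell=x_\ell$.
In Case 2, either $x'_\ell=x_\ell$, or $x'_\ell\in N(u')$ while $x\in N(u)$.
Hence $x'_\ell\neq x$.

Otherwise, there is $x\in O$ such that some $\delta_{z,i}$ has coefficient one in $\eta$.
Then $z\in L\cap O$, and the path of $w$ from $x$ passes through $z$, so it lies in $N(z)$.
Let $\tau$ be the type of $z$ and put $u:=u_{\tau,i}$.
By \eqref{eq:theta}, the map $\theta_{z,u}$ carries this path to the path of $w$ from $y:=\theta_{z,u}(x)$.
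The latter path is in Case 2, with $e_\ell=1$.
By \eqref{eq:path}, the element $\bar\rho'(w)$ moves $y\in N(u)$ into $N(u')$.
So $\bar\rho'(w)\neq\id$.
\end{proof}

We can now prove the embedding theorem.

\begin{Thm}\label{Thm:main}
Let $A$ be the alternating full group of a minimal action of a countable group on the Cantor set.
Assume that $A$ is finitely generated and amenable.
Then for every integer $d\geq d(A)$, the group $A$ embeds into a simple amenable group of rank $d$.
If $A$ is a torsion group, then the larger group can be chosen to be a torsion group.
\end{Thm}
\begin{proof}
By Lemma \ref{Lem:meas}, we can take $\kappa$ with $\kappa\,m(E)/2\geq d$.
Set $\Sigma_j:=S\cup\{t_1,\ldots,t_j\}$, which is a finite generating set of $P_j$.

We construct loop systems $\fs_0,\fs_1,\ldots$ and positive integers $R_0<R_1<\cdots$ by induction,
starting from $\fs_0:=(\id,\ldots,\id;E)$.
Let $L_n$ be the clopen set of $\fs_n$, let $\rho_n:=\rho_{\fs_n}$, and let $K_n:=\ker\rho_n$.
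Suppose that $\fs_n$ has been constructed.
Using Lemma \ref{Lem:str}, we make the following choices.
\begin{enumerate}[\upshape (i)]
\item Choose a nonempty finite set $\Phi_n\subset P_\kappa$ on which $\rho_n$ is injective and such that
\[|\rho_n(y\Phi_n)\setminus\rho_n(\Phi_n)|\leq\frac{|\Phi_n|}{n+1}\qquad\text{for all }y\in\Sigma_\kappa.\]
Consider the elements $v^{-1}v'$ and $v^{-1}yv'$, where $v,v'\in\Phi_n$ and $y\in\Sigma_\kappa$.
\item Let $0\leq j\leq\kappa$, let $y\in\Sigma_j$, and let $w\in P_j$ satisfy $|w|\leq n$ and $\bar\rho_n(w)\neq\id$.
Choose an element $r$ of the normal closure of $w$ in $P_j$ with $y^{-1}r\in K_n$, and consider $y^{-1}r$.
\item If $A$ is a torsion group, choose for each $w\in P_\kappa$ with $|w|\leq n$ a power $w^q\in K_n$, $q\geq 1$, and consider $w^q$.
\end{enumerate}
Only finitely many elements of $P$ have been considered.
Let $R_n$ be larger than all their lengths and than the previous $R_l$.
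Then let $\fs_{n+1}$ be given by Proposition \ref{Prop:app} for $\fs_n$, $R_n$ and $\varepsilon=2^{-n-2}m(E)$.
This completes the induction.

By construction, $m(L_n)\geq m(E)/2$ for all $n$.
Moreover, $K_n$ and $K_{n+1}$ contain the same elements of length at most $R_n$.
Hence
\[K:=\{w\in P:w\in K_n\text{ for all sufficiently large }n\}\]
is a normal subgroup of $P$ such that
\begin{equation}\label{eq:agree}
w\in K\iff w\in K_n\qquad\text{whenever }|w|\leq R_n.
\end{equation}
Let $G_j$ be the image of $P_j$ in $P/K$.
Every $\rho_n$ is injective on $A$, so we have
\[A=G_0\subset G_1\subset\cdots\subset G_\kappa.\]

First we check amenability.
By (i) and \eqref{eq:agree}, the set $\Phi_n$ injects into $G_\kappa$,
and its image satisfies the same inequality as $\rho_n(\Phi_n)$.
Hence $G_\kappa$ is amenable, and so is every $G_j$.
If $A$ is a torsion group, then so is $G_\kappa$, by (iii) and \eqref{eq:agree}.

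Next we show that $G_j$ is simple.
Let $w\in P_j\setminus K$, and take $n$ with $|w|\leq\min(n,R_n)$.
Then $w\notin K_n$ by \eqref{eq:agree}, so $\bar\rho_{n+1}(w)\neq\id$ by Proposition \ref{Prop:app}~(b).
Therefore $w$ is treated in (ii) at step $n+1$.
By \eqref{eq:agree}, the normal closure of the image of $w$ in $G_j$ contains the image of every $y\in\Sigma_j$.
Thus it is equal to $G_j$.

Finally we determine the ranks.
Suppose that the images of $g_1,\ldots,g_k\in P_\kappa$ generate $G_\kappa$.
For each $y\in\Sigma_\kappa$, take $r_y\in\langle g_1,\ldots,g_k\rangle$ with $y^{-1}r_y\in K$.
For large $n$, these finitely many elements lie in $K_n$.
Then $\rho_n(g_1),\ldots,\rho_n(g_k)$ generate $\rho_n(P_\kappa)$, and Lemma \ref{Lem:rank} gives
\[k\geq\kappa\,m(L_n)\geq\kappa\,m(E)/2\geq d.\]
So $d(G_\kappa)\geq d\geq d(G_0)$.
Since $G_j$ is generated by $G_{j-1}$ and one more element, we have $d(G_j)\leq d(G_{j-1})+1$.
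Consequently, the least $j$ with $d(G_j)\geq d$ satisfies $d(G_j)=d$.
This $G_j$ is the desired group.
\end{proof}

\begin{Cor}\label{Cor:tor}
Every sufficiently large integer is the rank of an infinite simple amenable torsion group.
\end{Cor}
\begin{proof}
Apply Theorem \ref{Thm:main} to the action in Theorem \ref{Thm:Nek}.
\end{proof}

\begin{Rem}\label{Rem:fp}
If $d>d(A)$, the group $G_j$ obtained above is not finitely presented.
Otherwise $K\cap P_j$ would be the normal closure in $P_j$ of finitely many elements,
and so it would be contained in $K_n$ for large $n$.
Then $G_j$ would map onto $\bar\rho_n(P_j)=A$.
Being simple, it would be isomorphic to $A$, which has smaller rank.
\end{Rem}

\section{Full groups of subshifts and the realization of all ranks}
To realize every $d\geq 2$, it remains to find many amenable alternating full groups of rank two.
We obtain them from towers over minimal subshifts,
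by a variant of Matui's proof of finite generation \cite{Mat}.

Let $Y\subset\{0,1\}^{\mathbb{Z}}$ be an infinite minimal subshift with the shift $T$,
and put $U:=\{y\in Y:y_0=1\}$.
On $X:=Y\times\{0,1,\ldots,7\}$, define a minimal homeomorphism $\varphi$ by
\[\varphi(y,j):=\begin{cases}(y,j+1)&\text{if }j<7,\\ (Ty,0)&\text{if }j=7.\end{cases}\]
We call $Y\times\{j\}$ the $j$th level.
Let $F_Y$ and $A_Y$ be the topological full group and the alternating full group of $\varphi$.
Both are amenable by Theorem \ref{Thm:JM}.

For a clopen set $V\subset Y$ and a permutation $\pi$ of $\{0,\ldots,7\}$,
let $\pi_V\in F_Y$ send $(y,j)$ to $(y,\pi(j))$ for $y\in V$ and fix the other points.
It belongs to $A_Y$ when $\pi$ is even.
For $\mathbf{n}=(n_0,\ldots,n_7)\in\mathbb{Z}^8$, define $T^{\mathbf{n}}\in F_Y$ by
$T^{\mathbf{n}}(y,j):=(T^{n_j}y,j)$.
The element $\Delta:=T^{(1,0,\ldots,0,-1)}$ is the commutator of $T^{(1,0,\ldots,0)}$ and $(0\,7\,1)_Y$.
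So it belongs to the normal subgroup $A_Y$.
Set
\[a:=\Delta\cdot(0\,1\,2\,3\,4\,5\,6)_Y,\qquad b:=(0\,1\,2)_U\cdot(3\,4\,5\,6\,7)_Y.\]

\begin{Lem}\label{Lem:two}
The elements $a$ and $b$ generate $A_Y$. In particular $d(A_Y)=2$.
\end{Lem}
\begin{proof}
Let $G:=\langle a,b\rangle\subset A_Y$.
It contains $b^{10}=(0\,1\,2)_U$ and $b^6=(3\,4\,5\,6\,7)_Y$.
Denote by $\mathcal{V}$ the family of all clopen sets $V\subset Y$ such that $\pi_V\in G$ for every even $\pi$.

The element $a^7$ acts as $T$ on each of the levels $0,\ldots,6$.
Hence $(0\,1\,2)_V\in G$ for $V=T^nU$, $n\in\mathbb{Z}$.
Conjugating by $a,\ldots,a^4$, we get $(1\,2\,3)_V,\ldots,(4\,5\,6)_V$.
Conjugating the last one by $b^6$, we get $(5\,6\,7)_V$.
These $3$-cycles generate the alternating group, so $T^nU\in\mathcal{V}$.

For clopen sets $V,V'\subset Y$, we have
\begin{equation}\label{eq:comm}
[\pi_V,\pi'_{V'}]=[\pi,\pi']_{V\cap V'}.
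\end{equation}
Since $\Alt(8)$ is perfect, $\mathcal{V}$ is closed under intersections.
Then it is also closed under differences and finite unions, because
$\pi_{V\setminus V'}=\pi_V(\pi_{V\cap V'})^{-1}$ and $\pi_{V\cup V'}=\pi_{V\setminus V'}\pi_{V'}$.
By minimality, finitely many translates of $U$ cover $Y$, so $Y\in\mathcal{V}$.
Therefore $\mathcal{V}$ contains all clopen subsets of $Y$.
It follows that $\Delta\in G$.
Conjugating $\Delta$ by the elements $\pi_Y$ with $\pi$ even and taking products,
we see that $T^{\mathbf{n}}\in G$ whenever $n_0+\cdots+n_7=0$.

The group $A_Y$ is generated by the $3$-cycles attached to triples $(Q,\varphi^pQ,\varphi^qQ)$ of disjoint clopen sets.
By cutting $Q$ into pieces, we may assume that $Q$ lies in one level and that
the sets $\varphi^jQ$, $|j|\leq\max(|p|,|q|)$, are mutually disjoint.
Then the $3$-cycle lies in the group generated by those attached to the triples $(Q',\varphi Q',\varphi^2Q')$,
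where $Q'$ runs through translates of $Q$.
Each of the latter involves three distinct levels.
So it has the form $T^{\mathbf{n}}\pi_VT^{-\mathbf{n}}$ for a $3$-cycle $\pi$.
Changing $\mathbf{n}$ at a fourth level does not affect this element,
so we may assume $n_0+\cdots+n_7=0$.
Hence it belongs to $G$, and $G=A_Y$.
Finally, $A_Y$ is not cyclic, so its rank is two.
\end{proof}

\begin{Thm}\label{Thm:all}
For every integer $d\geq 2$, there are continuously many mutually non-isomorphic
infinite simple amenable groups of rank exactly $d$.
\end{Thm}
\begin{proof}
For an irrational number $\alpha\in(0,1)$,
let $Y_\alpha$ be the Sturmian subshift in which the letter $1$ has frequency $\alpha$.
By Lemma \ref{Lem:two} and Theorem \ref{Thm:main},
the group $A_{Y_\alpha}$ embeds into a simple amenable group $G_\alpha$ of rank $d$.

For a nonempty finite set $J\subset\mathbb{Z}$, put $V_J:=\bigcap_{n\in J}T^nU$.
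The first part of the proof of Lemma \ref{Lem:two} and the identity \eqref{eq:comm}
give a word $w_J$ in two letters, independent of the subshift, with
$w_J(a,b)=(0\,1\,2)_{V_J}$.
This element is non-trivial exactly when $V_J\neq\emptyset$.
For the subshift $Y_\alpha$, we have
\[\alpha=\lim_{N\rightarrow\infty}\frac{1}{N}\max\left\{|J|:J\subset\{1,\ldots,N\},\ V_J\neq\emptyset\right\}.\]
So $\alpha$ is determined by the set of relations satisfied by the pair $(a,b)$ in $G_\alpha$.
A countable group has only countably many pairs of elements.
Hence each isomorphism class contains $G_\alpha$ for at most countably many $\alpha$.
\end{proof}

By Remark \ref{Rem:fp}, our examples of rank greater than two in Theorem \ref{Thm:all} are not finitely presented.
The method also gives no upper bound on growth.
We do not know the answer to either of the following questions.
\begin{Prob}
Is there a finitely presented simple amenable group which is not $2$-generated?
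Is there a finitely generated simple group of subexponential growth which is not $2$-generated?
\end{Prob}

\end{document}
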